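# Uniformization and splitting of compact N=2 super-Riemann surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barron's uniformization theorem for N=2 superconformal DeWitt surfaces has a cohomological hypothesis that never holds in genus at least two. We remove the hypothesis. Every compact surface of positive genus and any degree is a quotient of the superplane or superdisc by a group given explicitly by iterated Eichler integrals. Two explicit cohomology classes decide whether an individual surface is split. In genus at least two we determine exactly which surfaces are uniformized by a finite-dimensional supergroup. Finally, we prove that the moduli superstack of N=2 surfaces is non-projected in every positive genus and every degree.

## 1. Introduction

### 1.1. Setting

Let $\Lambda\neq\mathbb C$ be a complex Grassmann algebra on finitely or countably many generators $\zeta_i$, with all formal sums allowed. It is the algebra of coefficients of transition functions, written $\bigwedge_{*-2}$ in [Ba].

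By [DRS] and [Ba, Proposition 3.1], N=2 superconformal DeWitt surfaces form a category equivalent to that of N=1 superanalytic ones. The latter have transition functions
$$\tilde z=f(z)+\theta\xi(z),\qquad \tilde\theta=\psi(z)+\theta h(z).$$
Barron's two odd functions are $\psi^+=\psi$ and $\psi^-=\xi/(2h)$. We work in this description and say *surface* for either object. A surface is *split* if it has an atlas with $\psi^+=\psi^-=0$.

Setting all $\zeta_i=0$ gives the *reduction*: a Riemann surface $C$ with a line bundle $L$, framed by $\partial_\theta$. A *marking* identifies the reduction with a fixed pair $(C,L)$. Let $T$ and $K$ be the tangent and canonical bundles of $C$, and put
$$L_+=L,\qquad L_-=T\otimes L^{-1}.$$
For compact $C$, let $g$ be the genus and $d=\deg L$.

### 1.2. Previous results

Barron's main theorem [Ba, Theorem 4.1], with its hypothesis applied to both odd directions, says:

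> All surfaces with reduction $(C,L)$ are split if and only if $H^1(L_+)=H^1(L_-)=0$.

For compact $C$, Riemann–Roch shows that this vanishing holds only when $g=0$ and $-1\le d\le3$, or when $g=1$ and $L$ is nontrivial of degree zero. Outside that range the following is known.

- Vaintrob [Va] developed the deformation theory. Knevel [Kn] constructed versal families by sheaf-cohomological methods, and locally complete families where special divisors occur.
- Ott and Voronov [OV] described genus zero explicitly. Their odd moduli show that [Ba, Theorem 5.4] needs the restriction $-1\le d\le3$. Rabin [Ra] studied genus one. Schwarz and Zeitlin [SZ] gave fatgraph coordinates in one distinguished degree.
- Crane and Rabin [CR] treated Fuchsian uniformization of N=1 superconformal surfaces. Natanzon [Na] and Ip, Penner and Zeitlin [IPZ] studied the N=2 surfaces arising from Fuchsian subgroups of $OSp(2|2)$. Compact surfaces of this kind, in our sense, all have $d=1-g$.
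- The N=1 superconformal moduli stack is non-projected for $g\geq5$ by Donagi and Witten [DW], and for all $g\ge3$ by Corrêa, Donagi and Noja [CDN].

### 1.3. Results

Let $C=\Omega/\Gamma$ be compact of genus $g\ge1$, where $\Omega$ is the unit disc or $\mathbb C$. Define
$$\kappa_\pm(z,w)=\begin{cases}(1-z\bar w)^{k_\pm},\quad k_\pm=\dfrac{\deg L_\pm}{1-g},& g\ge2,\\[2mm] \exp\bigl(\pm\pi d\,z\bar w/\operatorname{area}(C)\bigr),& g=1.\end{cases}$$
Give $L$ a Hermitian metric of constant curvature. On $\Omega$, choose a holomorphic frame of squared norm $1/\kappa_+(z,z)$. This is possible because the two metrics have the same curvature and $\Omega$ is simply connected. Then $\Gamma$ acts on $\Omega^{1|1}$ by
$$\gamma(z,\theta)=(\gamma z,\ j(\gamma,z)\theta).$$
We also write $\gamma$ for the operator $F\mapsto F\circ\gamma^{-1}$.

Put $J=\theta\partial_\theta$. The holomorphic vector fields on $\Omega^{1|1}$ form the Lie superalgebra
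$$V=V_0\oplus V_+\oplus V_-,\qquad V_0=\{f\partial_z+hJ\},\quad V_+=\{\psi\partial_\theta\},\quad V_-=\{\xi\theta\partial_z\}.$$
For a super vector space $W$, let $W(\mathfrak m)$ consist of the sums $\sum_{I\ne\emptyset}\zeta_Iw_I$ with $w_I\in W$ of parity $|I|$.

Take $q\in H^0(K^2)$, $a\in H^0(K)$ and $b_\pm\in H^0(K\otimes L_\pm^{-1})$, regarded as automorphic forms on $\Omega$. If $g=1$ and $d\ne0$, require $a=0$. Define $V$-valued one-forms in the variable $w$:
$$\begin{aligned}
\Phi_0&=\Bigl(\overline{q(w)}\,\kappa_+\kappa_-\bigl(\partial_z+(\partial_z\log\kappa_+)J\bigr)+\overline{a(w)}\,J\Bigr)d\bar w,\\
\Phi_+&=\overline{b_+(w)}\,\kappa_+\,\partial_\theta\,d\bar w,\qquad\quad
\Phi_-=\overline{b_-(w)}\,\kappa_-\,\theta\partial_z\,d\bar w .
\end{aligned}\tag{1}$$
They span a finite-dimensional super vector space $\mathcal H=\mathcal H_0\oplus\mathcal H_+\oplus\mathcal H_-$.

For $\Phi=\Phi_0+\Phi_++\Phi_-\in\mathcal H(\mathfrak m)$, put
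$$U_\Phi(w)=1+\sum_{r\ge1}\ \int\limits_{0<w_1<\dots<w_r<w}\Phi(w_1)\cdots\Phi(w_r),\qquad \rho_\Phi(\gamma)=U_\Phi(\gamma0)\,\gamma. \tag{2}$$
The points $w_i$ are ordered along any path from $0$ to $w$. Only finitely many terms contribute to the coefficient of each $\zeta_I$.

**Theorem A (uniformization).** *Let $g\ge1$ and let $L$ be arbitrary.*

1. *Each $\rho_\Phi$ is an action of $\Gamma$ on $\Omega^{1|1}$ over $\Lambda$. Every marked surface with reduction $(C,L)$ is equivalent to a quotient $M_\Phi=\Omega^{1|1}/\rho_\Phi(\Gamma)$.*
2. *The marked surfaces $M_\Phi$ and $M_\Psi$ are equivalent if and only if $\Psi=v*\Phi$ for some $v\in V^\Gamma(\mathfrak m)$, where $v*\Phi$ is given by the recursion in §3. If $g\ge2$ and $H^0(L_+)=H^0(L_-)=0$, this says that $\Psi=\Phi_0+t\Phi_++t^{-1}\Phi_-$ for an even $t\in\Lambda$ with constant term $1$.*

Let $\Gamma$ act on $V_\pm(\mathfrak m)$ by conjugation through $\rho_{\Phi_0}$, and define
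$$\omega_\pm(\Phi)=\Bigl[\gamma\mapsto\int_0^{\gamma0}U_{\Phi_0}\Phi_\pm U_{\Phi_0}^{-1}\Bigr]\in H^1\bigl(\Gamma,V_\pm(\mathfrak m)\bigr).$$

**Theorem B (splitting of an individual surface).** *The surface $M_\Phi$ is split if and only if $\omega_+(\Phi)=\omega_-(\Phi)=0$. For each sign with $H^0(L_\pm)=0$, the condition $\omega_\pm(\Phi)=0$ is equivalent to $\Phi_\pm=0$.*

In positive genus, Barron's criterion is the case $\mathcal H_+=\mathcal H_-=0$.

A surface has a *finite-dimensional uniformization* if it is equivalent to a quotient $\Omega^{1|1}/\rho(\Gamma)$ with $\rho(\gamma)\in\exp(\mathfrak h(\mathfrak m))\gamma$. Here $\mathfrak h\subset V$ is any finite-dimensional $\Gamma$-stable subsuperalgebra whose even part spans the tangent space of $\Omega$ at every point. This includes structures locally modelled on a homogeneous space of a complex Lie supergroup: take for $\mathfrak h$ the pullback of its Lie superalgebra by the reduced developing map.

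For $g\geq2$ put $n=1+d/(g-1)$, so that $k_\pm=1\mp n$. For $n\in\mathbb Z$, Barron's supersphere $S^2\hat{\mathbb C}(z^n)$ is the split surface with reduction $(\mathbb P^1,\mathcal O(1-n))$.

**Theorem C (Möbius uniformization).** *Let $g\ge2$. A surface has a finite-dimensional uniformization if and only if it has an atlas in which $\psi^\pm=0$ for each sign with $k_\pm\notin\mathbb Z_{\ge0}$. Moreover:*

1. *If $n\notin\mathbb Z$, exactly the split surfaces have one.*
2. *If $n\in\mathbb Z$, each surface that has one is a quotient of the superdisc by a subgroup of $\operatorname{Aut}S^2\hat{\mathbb C}(z^n)$ with Fuchsian body.*
3. *Let $n\in\mathbb Z$. Then every surface with reduction $(C,L)$ has one, except in precisely two cases: $|n|=2$ and $H^0(L')\ne0$, or $|n|=3$ and $L'\cong K$. Here $L'$ is the one of $L_\pm$ of larger degree.*

Thus Möbius uniformization holds in infinitely many degrees in each genus $g\geq2$. In the classical degree $n=0$, the complex supergroup cannot be replaced by its real form $SU(1,1|1)$ (Proposition 5).

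One may still ask for a natural way to discard the odd moduli. A *projection* in type $(g,d)$ assigns to each family $X\to S$ of compact $1|1$ curves of that type, over a complex superspace, a family $P(X)\to S$ of $1|0$ curves. It must be compatible with isomorphisms and base change. When $S$ is purely even, $P(X)$ must be naturally isomorphic to the underlying family of ordinary curves.

**Theorem D (non-projectedness).** *For every $g\ge1$ and $d\in\mathbb Z$, there is no projection. In particular, the moduli superstack of N=2 surfaces of type $(g,d)$ has no holomorphic retraction onto its bosonic reduction.*

**What is new.** The existence of some complete family parametrized by first cohomology, and its versality in the non-special case, are known [Va, Kn]. To my knowledge, the explicit uniformization (1)–(2), the criterion of Theorem B when special divisors are allowed, Theorems C and D, and Proposition 5 are new.

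The construction adapts the use of antiholomorphic forms by Ahlfors and Weill [AW], Eichler integrals of real weight [KM], and Manin's iterated Shimura integrals [Ma]. Lemma 4 is analogous to the noncommutative Eichler–Shimura theorem of Bruggeman and Choie [BC]. Testing projectedness on a compact family follows [DW].

## 2. Preliminaries

We call $|I|$ the *order* of a term $\zeta_Iw_I$. Our inductions are on the order, and each coefficient changes only finitely often. They therefore apply to infinite $\Lambda$ as well.

Let $\mathcal V=\mathcal V_0\oplus\mathcal V_+\oplus\mathcal V_-$ be the sheaf of vector fields on the reduction. It is a holomorphic vector bundle on $C$, with $\mathcal V_\pm\cong L_\pm$ and with the Atiyah sequence
$$0\to\mathcal O\cdot J\to\mathcal V_0\to T\to0.\tag{3}$$
We have $[\mathcal V_+,\mathcal V_+]=[\mathcal V_-,\mathcal V_-]=0$ and
$$\begin{aligned}
[f\partial_z+hJ,\ \psi\partial_\theta]&=(f\psi'-h\psi)\partial_\theta,\\
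[f\partial_z+hJ,\ \xi\theta\partial_z]&=(f\xi'-f'\xi+h\xi)\theta\partial_z,\\
[\psi\partial_\theta,\ \xi\theta\partial_z]&=\psi\xi\,\partial_z+\psi'\xi J.
\end{aligned}\tag{4}$$

A coordinate change that reduces to the identity acts on functions as $e^v$ for a unique $v\in\mathcal V(\mathfrak m)$, namely its logarithm. Marked surfaces are thus given by Čech cocycles in $\exp\mathcal V(\mathfrak m)$.

Call $\mathcal V_0$, $\mathcal V_0\oplus\mathcal V_\pm$ and $\mathcal V$ the *standard* subalgebras. A surface has *type* $\mathfrak a$ if its cocycle can be chosen in $\exp\mathfrak a(\mathfrak m)$. This does not depend on the marking.

The condition $\psi^+=0$ says that a coordinate change preserves the ideal $(\theta)$. The condition $\psi^-=0$ says that it preserves the functions of $z$ alone. Hence type $\mathcal V_0\oplus\mathcal V_\mp$ means that $\psi^\pm$ can be removed, and type $\mathcal V_0$ means split.

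The next lemma is the argument of [CR, Ba].

**Lemma 1.** *On any Riemann surface, let $\mathfrak a$ be standard with $H^1(\mathfrak a)=0$. Then every cocycle in $\exp\mathfrak a(\mathfrak m)$ is a coboundary in $\exp\mathfrak a(\mathfrak m)$.*

*Proof.* Suppose the cocycle is trivial in orders below $r$. Its coefficients of order $r$ are then additive cocycles of $\mathfrak a$. They are coboundaries on the same cover, since Čech $H^1$ of a cover injects into sheaf cohomology. Changing coordinates by the exponentials of the corresponding cochains removes order $r$ and leaves lower orders unchanged. ∎

Put $N=\exp V(\mathfrak m)$. An *action* will mean a homomorphism of the form $\rho(\gamma)=c(\gamma)\gamma$ with $c(\gamma)\in N$. It has type $\mathfrak a$ if every $\log c(\gamma)$ has coefficients in $\mathfrak a$.

Since $\Omega$ is Stein, Lemma 1 trivializes the pullback of any surface to $\Omega$. Reading the deck transformations in that trivialization gives the following dictionary.

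- Equivalence classes of marked surfaces correspond to $N$-conjugacy classes of actions.
- A surface has type $\mathfrak a$ if and only if its conjugacy class contains an action of type $\mathfrak a$.

## 3. Proof of Theorem A

Write $\gamma\cdot v=\gamma v\gamma^{-1}$ for the push-forward of a vector field.

**Lemma 2.** *Every $\Phi\in\mathcal H$ satisfies $\gamma^*\Phi=\gamma\cdot\Phi$, where $\gamma^*$ is pullback in $w$. For $\Phi\in\mathcal H(\mathfrak m)$, formula (2) defines an action.*

*Proof.* Put $j_+=j$ and $j_-=\gamma'/j$. Invariance of the metrics on $L$ and $T$ gives
$$\kappa_\pm(\gamma z,\gamma w)=j_\pm(\gamma,z)\,\overline{j_\pm(\gamma,w)}\,\kappa_\pm(z,w)\tag{5}$$
for $w=z$. Both sides are holomorphic in $z$ and antiholomorphic in $w$, so (5) holds everywhere.

Push-forward from $z$ to $\gamma z$ acts by
$$\partial_\theta\mapsto j_+\partial_\theta,\qquad \theta\partial_z\mapsto j_-\theta\partial_z,\qquad J\mapsto J,\qquad \partial_z\mapsto\gamma'\partial_z+(j'/j)J .$$
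By the logarithmic derivative of (5), it takes $\partial_z+(\partial_z\log\kappa_+)J$ at $(z,w)$ to $\gamma'(z)$ times the same expression at $(\gamma z,\gamma w)$. The first assertion now follows from (5) and the automorphy relations
$$(q\circ\gamma)\gamma'^2=q,\qquad(a\circ\gamma)\gamma'=a,\qquad (b_\pm\circ\gamma)\gamma'j_\pm=b_\pm .$$

The series $U=U_\Phi$ solves $dU=U\Phi$ with $U(0)=1$. This is an ordinary differential equation in $\bar w$ on a simply connected domain, so $U$ does not depend on the path. Since the values of $\Phi$ are derivations in $V(\mathfrak m)$, we have $U(w)\in N$.

The functions $U(\gamma w)$ and $U(\gamma0)\,\gamma U(w)\gamma^{-1}$ both solve $dY=Y(\gamma\cdot\Phi)$ and agree at $w=0$. They are therefore equal. Taking $w=\delta0$ gives $\rho_\Phi(\gamma\delta)=\rho_\Phi(\gamma)\rho_\Phi(\delta)$. ∎

**Lemma 3.** *The period map $\Phi\mapsto[\gamma\mapsto\int_0^{\gamma0}\Phi]$ is an isomorphism $\mathcal H_i\to H^1(\Gamma,V_i)$ for each $i\in\{0,+,-\}$.*

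*Proof.* Since $\Omega$ is Stein, $H^1(\Gamma,V_i)\cong H^1(C,\mathcal V_i)$. A cocycle $e$ corresponds to the Dolbeault class of $\bar\partial s$, where $s$ is any smooth section over $\Omega$ with $s-\gamma\cdot s=e(\gamma)$.

Put $u(w)=\int_0^w\Phi\in V$, so that $u(\gamma w)=u(\gamma0)+\gamma\cdot u(w)$. For the period cocycle we may therefore take $s(z)$ to be the value of the section $u(z)$ at the point $z$. Then
$$\bar\partial s=\Phi|_{w=z}.\tag{6}$$

For $\Phi_\pm$, the Serre pairing of (6) with $b_\pm$ is
$$\int_C|b_\pm|^2\kappa_\pm(z,z)\,dz\wedge d\bar z,$$
which is nonzero unless $b_\pm=0$. So $\mathcal H_\pm\to H^1(L_\pm)$ is injective, and it is bijective by Serre duality. The same argument shows that the $a$-terms map isomorphically to $H^1(\mathcal O)$ and that the $q$-terms project isomorphically to $H^1(T)$.

Sequence (3) gives
$$H^0(T)\to H^1(\mathcal O)\to H^1(\mathcal V_0)\to H^1(T)\to0.$$
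The first map is contraction with the curvature of $L$. It is an isomorphism if $g=1$ and $d\ne0$, and is zero otherwise. This agrees with our convention on $a$ and proves the case $i=0$. ∎

Fix linear complements $V_i=V_i^\Gamma\oplus V_i'$, and put $V'=\bigoplus_i V_i'$.

**Lemma 4 (normal form).** *For each action $\rho$ there is a unique pair $(u,\Phi)\in V'(\mathfrak m)\times\mathcal H(\mathfrak m)$ with $e^u\rho e^{-u}=\rho_\Phi$. If $\rho$ has type $\mathfrak a$, then $u$ and $\Phi$ take values in $\mathfrak a$.*

*Proof.* Suppose the coefficients of $u$ and $\Phi$ of order below $r$ have been chosen so that the equation holds in those orders. Set the other coefficients to zero for the moment, and write
$$e^u\rho(\gamma)e^{-u}=e^{x(\gamma)}\rho_\Phi(\gamma).$$
Both $e^u\rho e^{-u}$ and $\rho_\Phi$ are homomorphisms. So each coefficient $x_I$ with $|I|=r$ is an additive cocycle $\Gamma\to V$, of parity $r$.

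Adding $\zeta_Iu_I$ to $u$ and $\zeta_I\Phi_I$ to $\Phi$ changes no other coefficient of order at most $r$. It replaces $x_I(\gamma)$ by
$$x_I(\gamma)+u_I-\gamma\cdot u_I-\int_0^{\gamma0}\Phi_I .$$
By Lemma 3, exactly one pair $(u_I,\Phi_I)\in V'\times\mathcal H$ makes this vanish. This proves existence and uniqueness by induction.

If $\rho$ and the earlier coefficients lie in $\mathfrak a$, then so does $x_I$. The linear equation respects the decomposition $V_0\oplus V_+\oplus V_-$, so $u_I$ and $\Phi_I$ lie in $\mathfrak a$ too. ∎

Lemmas 2 and 4 prove part 1 of Theorem A.

For $v\in V^\Gamma(\mathfrak m)$, define $v*\Phi$ to be the normal form of $e^v\rho_\Phi e^{-v}$. By induction on the order, every element of $N$ factors as
$$e^ue^v,\qquad u\in V'(\mathfrak m),\quad v\in V^\Gamma(\mathfrak m).\tag{7}$$
Together with uniqueness in Lemma 4, this shows that $\rho_\Psi$ is conjugate to $\rho_\Phi$ exactly when $\Psi=v*\Phi$ for some $v$.

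If $g\ge2$ and $H^0(L_\pm)=0$, then $V^\Gamma=\mathbb CJ$. By (4), conjugation by $e^{sJ}$ fixes $\Phi_0$ and multiplies $\Phi_\pm$ by $e^{\mp s}$. This proves part 2. ∎

## 4. Proof of Theorem B

Write $U_0=U_{\Phi_0}$ and $\rho_0=\rho_{\Phi_0}$. The algebras $V_\pm(\mathfrak m)$ are abelian and are normalized by $U_0$. Variation of constants gives
$$\rho_{\Phi_0+\Phi_\pm}(\gamma)=\exp\Bigl(\int_0^{\gamma0}U_0\Phi_\pm U_0^{-1}\Bigr)\rho_0(\gamma).$$
Hence the integral is a cocycle, and
$$\omega_\pm=0\iff\rho_{\Phi_0+\Phi_\pm}\text{ is conjugate to }\rho_0\text{ by an element of }\exp V_\pm(\mathfrak m).\tag{8}$$

If $H^0(L_\pm)=0$, then $V_\pm=V'_\pm$. In that case (8) and uniqueness in Lemma 4 show that $\omega_\pm=0$ if and only if $\Phi_\pm=0$. This is the second assertion. For the first there are two cases.

**Case 1: one of $H^0(L_\pm)$ vanishes.** The argument is symmetric in the signs, so assume $H^0(L_-)=0$.

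If both classes vanish, then $\Phi_-=0$, and (8) shows that $M_\Phi\cong M_{\Phi_0}$ is split.

Conversely, suppose $M_\Phi$ is split. Then $\rho_\Phi=A\rho A^{-1}$ for some $A\in N$ and some $\rho$ of type $\mathcal V_0$. Factor $A=e^ue^v$ as in (7). Since $V^\Gamma\subset V_0\oplus V_+$, the action $e^v\rho e^{-v}$ has type $\mathcal V_0\oplus\mathcal V_+$. Lemma 4 gives $\Phi_-=0$ and $u\in(V_0\oplus V_+)(\mathfrak m)$. In particular $\omega_-=0$.

We can now write $A=e^sA_0$ with $s\in V_+(\mathfrak m)$ and $A_0\in\exp V_0(\mathfrak m)$. The subgroup $\exp V_+(\mathfrak m)$ is normal in $\exp(V_0\oplus V_+)(\mathfrak m)$. Reducing $\rho_\Phi=A\rho A^{-1}$ modulo this subgroup gives $\rho_0=A_0\rho A_0^{-1}$. Therefore $\rho_\Phi=e^s\rho_0e^{-s}$, and $\omega_+=0$ by (8).

**Case 2: both $H^0(L_\pm)$ are nonzero.** Since $\deg L_++\deg L_-=2-2g$, we have $g=1$ and $L$ trivial. Then $V^\Gamma$ is spanned by $\partial_z,J,\partial_\theta,\theta\partial_z$, and $\mathcal H=V^\Gamma d\bar w$. Consequently $v*\Phi=e^v\Phi e^{-v}$. Write
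$$\Phi=(t\partial_z+cJ+\lambda_+\partial_\theta+\lambda_-\theta\partial_z)\,d\bar w .$$

The field $\partial_z$ is central in $V^\Gamma$. By (4), conjugation by the exponential of an odd multiple of $\partial_\theta$ adds an arbitrary element of $c\Lambda_{\rm odd}$ to $\lambda_+$ and fixes $\lambda_-$. The corresponding statement holds for $\theta\partial_z$ and $\lambda_-$. Conjugation by $e^{sJ}$ multiplies $\lambda_\pm$ by units. None of these operations changes $c$.

By Lemma 4 and Theorem A, it follows that $M_\Phi$ is split if and only if both $\lambda_\pm$ lie in $c\Lambda_{\rm odd}$.

If $\lambda_\pm\in c\Lambda_{\rm odd}$, the conjugation just described and (8) give $\omega_\pm=0$. Conversely, if $\omega_\pm=0$, then $M_{\Phi_0+\Phi_\pm}$ is split by (8), so $\lambda_\pm\in c\Lambda_{\rm odd}$. ∎

The twisting by $\Phi_0$ matters. In Case 2, the form $\zeta_1\zeta_2\zeta_3\partial_\theta\,d\bar w$ gives a non-split surface, while adding $\zeta_1\zeta_2J\,d\bar w$ gives a split one.

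## 5. Proof of Theorem C

Let $g\geq 2$. For $k\in\mathbb Z_{\ge0}$, let $P_k$ be the space of polynomials in $z$ of degree at most $k$. For other real $k$, put $P_k=0$. Define
$$\mathfrak g=\Bigl\{f\partial_z+\tfrac{k_+}{2}f'J: f\in P_2\Bigr\}\oplus\mathbb CJ\oplus P_{k_+}\partial_\theta\oplus P_{k_-}\theta\partial_z .$$
If $n\in\mathbb Z$, this is the algebra of global vector fields on the split sphere $(\mathbb P^1,\mathcal O(1-n))$; compare [Ba2]. Otherwise it is $\mathfrak{sl}_2\oplus\mathbb C$.

Equation (5) gives $|j|^2=|\gamma'|^{k_+}$. Hence $j(\gamma,\cdot)$ is a constant of modulus one times a branch of $(\gamma')^{k_+/2}$. So $\Gamma$ preserves $\mathfrak g$, and for $n\in\mathbb Z$ its elements extend to automorphisms of the supersphere.

**Sufficiency.** Suppose $M$ has an atlas as in the statement. By Lemma 4, $M\cong M_\Phi$ with $\Phi_\pm=0$ whenever $k_\pm\notin\mathbb Z_{\ge0}$.

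For the remaining signs, $\kappa_\pm(\cdot,w)\in P_{k_\pm}$. Also
$$\kappa_+\kappa_-=(1-z\bar w)^2,\qquad \kappa_+\kappa_-\,\partial_z\log\kappa_+=\tfrac{k_+}{2}\,\partial_z(1-z\bar w)^2 .$$
Thus $\Phi$ takes values in $\mathfrak g(\mathfrak m)$, and $\rho_\Phi(\gamma)\in\exp(\mathfrak g(\mathfrak m))\gamma$. This is a finite-dimensional uniformization. For $n\in\mathbb Z$, every $\rho_\Phi(\gamma)$ is a global automorphism of the supersphere.

**Necessity.** Let $\mathfrak h$ give a finite-dimensional uniformization, and let $W_\pm$ be the projection of $\mathfrak h_{\rm odd}$ to $V_\pm$. It suffices to show that $W_\pm\ne0$ implies $k_\pm\in\mathbb Z_{\ge0}$. Indeed, the action then has the required type.

The space $W_\pm$ is stable under $\Gamma$ and under $\mathfrak h_{\rm even}$. Let its dimension be $r\ge1$. Given $p\in\Omega$, choose $f\partial_z+hJ\in\mathfrak h_{\rm even}$ with $f(p)\neq0$. By (4), this element acts on $W_\pm$ as a first-order differential operator with leading coefficient $f$.

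By Cayley–Hamilton, $W_\pm$ is annihilated by a differential operator of order $r$ with leading coefficient $f^r$. A basis of $W_\pm$ is therefore a fundamental system of solutions near $p$, and its Wronskian does not vanish at $p$.

Since $W_\pm$ is $\Gamma$-stable, the Wronskian is a nowhere vanishing section of
$$L_\pm^{r}\otimes K^{r(r-1)/2}\otimes F,$$
where $F$ is the flat line bundle associated with $\det W_\pm^*$. Taking degrees gives
$$rk_\pm(1-g)+r(r-1)(g-1)=0.$$
Thus $k_\pm=r-1\in\mathbb Z_{\ge0}$. This proves the criterion and parts 1 and 2.

**Part 3.** If $|n|\le1$, the criterion imposes no condition. If $|n|\ge2$, it asks for the removal of the odd function belonging to $L'$.

If $H^1(L')=0$, this is always possible by Theorem A, because the corresponding summand of $\mathcal H$ is zero. If $H^1(L')\neq0$, take a nonzero $\varphi$ in that summand. By Lemma 3, the odd function of $M_{\zeta_1\varphi}$ cannot be removed even in order one.

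Finally, $\deg L'=(|n|-1)(g-1)$. Riemann–Roch and Serre duality show that $H^1(L')\neq0$ in exactly the two listed cases. ∎

### The real form does not suffice

Let $n=0$, so that $\mathfrak g\cong\mathfrak{sl}(2|1)\cong\mathfrak{osp}(2|2)$. By (4), the formulas
$$\sigma(\partial_\theta)=iz\theta\partial_z,\qquad\sigma(z\partial_\theta)=i\theta\partial_z$$
extend to an antilinear involutive automorphism of $\mathfrak g$. Its fixed algebra is $\mathfrak g^\sigma=\mathfrak{su}(1,1|1)$, with even part $\mathfrak{su}(1,1)\oplus i\mathbb RJ$. The group $\Gamma$ acts through the connected group with this even Lie algebra, so it commutes with $\sigma$.

**Proposition 5.** *Let $g\ge2$ and $n=0$, and let $\Lambda$ have at least two generators. Take $0\ne\varphi\in\mathcal H_+$ and $\Phi=(\zeta_1+i\zeta_2)\varphi$. Then $M_\Phi$ is not equivalent to the quotient by any action $\rho(\gamma)=\exp\bigl(\sum_I\zeta_Ic_I(\gamma)\bigr)\gamma$ with all $c_I(\gamma)\in\mathfrak g^\sigma$.*

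*Proof.* A change of marking replaces $[\varphi]$ by another nonzero class in $H^1(L_+)$. We use only this first-order information, so we may assume that the equivalence is marked.

The functional $\tau(f\partial_z+hJ)=h-f'/2$ on $\mathfrak g_{\rm even}$ is $\Gamma$-invariant. By (4),
$$\tau[\psi\partial_\theta,\xi\theta\partial_z]=\tfrac12(\psi'\xi-\psi\xi').\tag{9}$$
This pairing makes $\mathfrak g_{\rm odd}$ self-dual. It has no $\Gamma$-invariants, because $\deg L_\pm<0$. The Euler characteristic therefore gives $\dim H^1(\Gamma,\mathfrak g_{\rm odd})=8g-8$.

The space $\mathcal H_{\rm odd}$ has dimension $4g-4$ and maps isomorphically to $H^1(\Gamma,V_{\rm odd})$. So both $\mathcal H_{\rm odd}$ and $\sigma\mathcal H_{\rm odd}$ inject into $H^1(\Gamma,\mathfrak g_{\rm odd})$. The forms in $\sigma\mathcal H_{\rm odd}$ are holomorphic in $w$. For them the section $s$ in the proof of Lemma 3 is holomorphic, so they map to zero in $H^1(\Gamma,V)$. Hence
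$$H^1(\Gamma,\mathfrak g_{\rm odd})=\mathcal H_{\rm odd}\oplus\sigma\mathcal H_{\rm odd},$$
and the map to $H^1(\Gamma,V_{\rm odd})$ is the first projection.

Suppose $\rho$ exists. The cocycles $c_1,c_2$ are $\sigma$-fixed and project to $\varphi$ and $i\varphi$. Their classes are therefore $\varphi+\sigma\varphi$ and $i\varphi-i\sigma\varphi$.

The coefficient of $\zeta_1\zeta_2$ in $\rho(\gamma\delta)=\rho(\gamma)\rho(\delta)$ says that the bracket cup product of these two classes vanishes in $H^2(\Gamma,\mathfrak g_{\rm even})$. Applying $\tau$ gives
$$0=\int_C\tau\bigl[(\varphi+\sigma\varphi)\wedge(i\varphi-i\sigma\varphi)\bigr]=-2i\int_C\tau[\varphi\wedge\sigma\varphi].$$
Write $\varphi=\overline{b(w)}(1-z\bar w)\partial_\theta\,d\bar w$, so that $\sigma\varphi=i\,b(w)(z-w)\theta\partial_z\,dw$. By (9),
$$\tau[\varphi\wedge\sigma\varphi]=-\tfrac i2\,|b(w)|^2(1-|w|^2)\,d\bar w\wedge dw .$$
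Its integral is nonzero, a contradiction. ∎

## 6. Proof of Theorem D

Suppose that a projection $P$ exists, and fix any curve $C$ of genus $g\geq1$. We will compute one deformation class in two ways.

**Step 1: the class.** Let $X\to S$ be a family whose underlying ordinary family over $S_{\rm red}$ is identified with $C\times S_{\rm red}$. Let $\mathcal N$ be the ideal of nilpotents in the even part of $\mathcal O_S$.

Locally over $S$, the $1|0$ family $P(X)$ is obtained by regluing $C\times S$ with exponentials of vector fields on $C$ having coefficients in $\mathcal N$. Modulo $\mathcal N^2$ these fields form an additive cocycle. Its class does not depend on the charts, so we obtain
$$p(X)\in H^1(C,T)\otimes H^0(S,\mathcal N/\mathcal N^2).$$
This class commutes with base change. It is invariant under isomorphisms that are the identity over $S_{\rm red}$.

**Step 2: modifications.** Start with a split family with structure sheaf $\mathcal O$. At finitely many points $x\in C$, choose germs $v_x$ of even meromorphic relative vector fields with nilpotent coefficients from the base. Replace $\mathcal O$ near $x$ by the subsheaf $e^{v_x}\mathcal O$ of the sheaf of meromorphic functions.

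The new sheaf is locally isomorphic to $\mathcal O$, so it defines a family of $1|1$ curves of the same type. If $v_x$ has values in $\mathcal V_+$ alone, or in $\mathcal V_-$ alone, the result depends only on its polar part. This is because those algebras are abelian.

**Step 3: a family over the Jacobian.** Let $B=\operatorname{Pic}^d(C)$, and let $\mathcal L$ be a Poincaré bundle on $C\times B$. Write $\mathcal L_x=\mathcal L|_{\{x\}\times B}$.

Fix $L\in B$ and distinct points $y,x_1,\dots,x_m$ with $m+d\ge2g$. The bundle $L(\sum x_i)$ is base-point free. Thus $L$ has a meromorphic section $s$ with at most simple poles at the $x_i$, no other poles, and $s(y)\ne0$. We regard $s$ as a meromorphic section of $\mathcal V_+$. Fix a local coordinate $z$ centred at each of these points.

Let $S$ be the split supermanifold over $B$ with structure sheaf
$$\textstyle\bigwedge\bigl(\mathcal L_{x_1}^{-1}\oplus\dots\oplus\mathcal L_{x_m}^{-1}\oplus\mathcal L_y\bigr).$$
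Local frames of $\mathcal L$ give fibre coordinates $\theta$ and odd coordinates $\eta_1,\dots,\eta_m,\eta$ on $S$. Modify the split family over $S$ defined by $\mathcal L$, using
$$v_{x_i}=\eta_i\,z^{-1}\partial_\theta,\qquad v_y=\eta\,\xi,\qquad\text{where }\xi=z^{-1}\theta\partial_z .$$
These polar parts are independent of the frames. They therefore define a global family $X\to S$.

The coefficient of $\eta_i\eta$ in $p(X)$ is a holomorphic section over $B$ of
$$H^1(C,T)\otimes\mathcal L_{x_i}^{-1}\otimes\mathcal L_y .$$
The line bundle $\mathcal L_{x_i}^{-1}\otimes\mathcal L_y$ is topologically trivial. Under the autoduality of the Jacobian it corresponds, up to sign, to $\mathcal O_C(y-x_i)$, which is nontrivial because $g\ge1$. Such a line bundle on $B$ has no nonzero section. Hence all the coefficients of $\eta_i\eta$ vanish.

Let $r_iz^{-1}\partial_\theta$ be the polar part of $s$ at $x_i$. Pull $X$ back to the point $L\in B$, over the algebra $\bigwedge[\zeta_1,\zeta_2]$, by $\eta_i\mapsto r_i\zeta_1$ and $\eta\mapsto\zeta_2$. Call the result $X_1$. Every product $\eta_i\eta_j$ maps to zero, so
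$$p(X_1)=0.\tag{10}$$

**Step 4: a second computation.** Near each $x_i$, the structure sheaf of $X_1$ is $e^{\zeta_1s}\mathcal O$. Apply the global automorphism $e^{-\zeta_1s}$ of the sheaf of meromorphic functions. It removes all the modifications at the $x_i$. Since $s$ is holomorphic at $y$, the sheaf there becomes
$$e^{-\zeta_1s}e^{\zeta_2\xi}\mathcal O=e^{-\zeta_1s}e^{\zeta_2\xi}e^{\zeta_1s}\mathcal O=\exp\bigl(\zeta_2\xi+\zeta_1\zeta_2[s,\xi]\bigr)\mathcal O .$$

Let $R=\mathbb C[\varepsilon,\eta]/(\varepsilon^2)$, with $\varepsilon$ even and $\eta$ odd. Let $X_2$ be the family over $R$ obtained from $(C,L)$ by the single modification
$$v_y=\eta\xi+\varepsilon[s,\xi].$$
We have just shown that $X_1$ is isomorphic to the pullback of $X_2$ under $\eta\mapsto\zeta_2$, $\varepsilon\mapsto\zeta_1\zeta_2$. The isomorphism reduces to the identity.

The even part of $R$ is $\mathbb C[\varepsilon]/(\varepsilon^2)$. Thus $p(X_2)=\varepsilon t$ for some $t\in H^1(C,T)$, and we may compute $t$ after setting $\eta=0$. The base is then purely even, so $P$ gives the underlying ordinary curve. By (4), $t$ is, up to sign, the class of
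$$s(z)\,z^{-1}\partial_z$$
on a punctured disc around $y$.

For $g\ge1$ there is a holomorphic quadratic differential $q$ with $q(y)\ne0$. Its Serre pairing with $t$ is the residue $\pm s(y)q(y)\ne0$. Hence
$$p(X_1)=\zeta_1\zeta_2\,t\ne0,$$
contradicting (10). So no projection exists.

The bosonic reduction of the moduli superstack is the stack of pairs $(C,L)$. A retraction onto it, followed by forgetting $L$, would be a projection. This proves the last assertion. ∎
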